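\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{q1}{Problem 1}
\newtheorem*{q2}{Problem 2}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Periodic graphs with prescribed flat bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

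\begin{document}

\begin{abstract}
We ask how many vertices per cell a connected periodic graph needs in order to have a given flat band. We show that $3n+3$ vertices suffice for every totally real algebraic integer of degree $n$, whatever its size, and that in each degree infinitely many need exactly $2n$. More generally, the whole list of flat bands can be prescribed, with multiplicities. If multiple edges are allowed, we find the minimal cell for every flat band, up to four vertices. We also show that all nonpositive integers occur with two vertices, answering a question of Sabri and Youssef. A step in the proof is that a totally real algebraic integer of degree $n$ is an eigenvalue of a symmetric integer matrix of size $n+3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a connected, locally finite, simple graph on which $\Z^d$ acts freely, $d\ge1$, with a finite fundamental cell $V_f$ of $\nu$ vertices. The eigenvalues of its adjacency matrix $\cA_\Gamma$ on $\ell^2(\Gamma)$ are called \emph{flat bands}. We put no weights on the edges and no potential on the vertices.

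Sabri and Youssef \cite{SY} identified the numbers which can be flat bands: they are the totally real algebraic integers. This follows from a theorem of Salez \cite{Sal} and from their generator \cite[Th.~3.1]{SY}:

\begin{fact*}
Each eigenvalue of a finite graph $G$ is a flat band of a connected periodic graph with $\nu=2|G|$.
\end{fact*}

Their eigenvector lives in a single cell, and they show that under this constraint $2|G|$ cannot be lowered in general. Without the constraint, much less is known. Let $\cF_\nu$ be the set of flat bands of all connected periodic graphs with $|V_f|=\nu$, and let
\[
\nu(\lambda)=\min\{\nu:\lambda\in\cF_\nu\}\,.
\]

\begin{q1}
Given a totally real algebraic integer $\lambda$, how large is $\nu(\lambda)$?
\end{q1}

This is the part of the algebraic question in \cite[\S1.2]{SY} which concerns the value of $\lambda$. A single-cell flat band is an eigenvalue of the graph induced on $V_f$, so it satisfies $|\lambda|\le\nu-1$. Such constructions therefore need arbitrarily large cells, already for $\lambda\in\Z$. At the other end, it is asked in \cite[\S5.2]{SY} whether $\cF_2$ contains anything besides $0,-1,-2$.

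\subsection{Main results}
We show that the order of magnitude of $\nu(\lambda)$ depends only on the degree of $\lambda$. In fact we solve the full inverse problem with a cell of linear size.

\begin{thm}\label{thm:main}
Let $P\in\Z[x]$ be monic and nonconstant with only real roots, and let $n$ be the number of its distinct roots. For every $d\ge1$ and every
\[
\nu\ge\deg P+2n+3\,,
\]
there is a connected $\Z^d$-periodic graph with $|V_f|=\nu$ whose flat bands, counted with multiplicity, are exactly the roots of $P$.

In particular, every totally real algebraic integer $\lambda$ of degree $n$ satisfies
\begin{equation}\label{e:main}
n+1\le\nu(\lambda)\le 3n+3\,.
\end{equation}
\end{thm}

Multiplicities are defined in Section~\ref{sec:gen}. We check there that the flat bands of any connected periodic graph are the roots of a monic integer polynomial $P$ with real roots and $\deg P\le\nu-1$. So the hypotheses on $P$ are necessary, and the size of the cell is optimal up to a bounded factor.

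There is a second obstruction, which comes from parity. For a monic $P\in\Z[x]$, factor $P\equiv x^a\prod_i q_i^{e_i}\pmod 2$, where the $q_i\ne x$ are distinct and irreducible in $\F_2[x]$, and put
\begin{equation}\label{e:delta}
\delta(P)=\sum_{i:\ e_i\text{ odd}}\deg q_i\,.
\end{equation}
Our other results are as follows. Here $\lambda$ is a totally real algebraic integer of degree $n$ with minimal polynomial $f$.
\begin{enumerate}[(1)]
\item We have $\nu(\lambda)\ge n+\delta(f)$. In each degree, infinitely many $\lambda$ satisfy $\nu(\lambda)=2n$. For every $\lambda$, we have $\nu(\lambda-s)\le2n+3$ for all large integers $s$ (Sections~\ref{sec:gen} and~\ref{sec:presc}).
\item If loops and multiple edges are allowed, the smallest cell has between $n+\delta(f)$ and $n+\delta(f)+4$ vertices, for every $\lambda$ (Section~\ref{sec:multi}).
\item $\cF_2$ contains all nonpositive integers, and $\cF_3$ contains all integers (Section~\ref{sec:small}).
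\item $\lambda$ is an eigenvalue of a symmetric integer matrix of size $n+3$ (Section~\ref{sec:mat}).
\end{enumerate}

Point (2) settles Problem 1 for multigraphs up to an additive constant. For simple graphs we fall short of this: the largest value of $\nu(\lambda)$ in degree $n$ lies between $2n$ and $3n+3$, and we do not know the correct slope. Note also that if $\lambda$ is an eigenvalue of a graph $G$ and $n$ is close to $|G|$, the bound $2|G|$ of \cite{SY} remains smaller than \eqref{e:main}.

\begin{q2}
Are there $\lambda$ of arbitrarily large degree $n$ with $\nu(\lambda)\ge3n-O(1)$? For $n=1$, can a positive integer belong to $\cF_2$?
\end{q2}

To our knowledge, no upper bound on $\nu(\lambda)$ in terms of the degree was available. The work following \cite{SY} has mostly concerned the absence of flat bands, for generic weights and potentials \cite{FL}, for generic potentials alone \cite{FK}, and for maximal abelian covers of regular multigraphs \cite{LMST}.

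Point (4) has its own history. Estes \cite{Es} proved that $\lambda$ is an eigenvalue of some symmetric integer matrix. Bass, Estes and Guralnick \cite{BEG} asked whether the size can be linear in $n$, and Kummer \cite{Ku} obtained $9n$, which is the best general bound we know of. Size $n$ is not always possible \cite{Do,MY}, so (4) is optimal up to an additive constant. A related recent preprint \cite{Pre} uses adelic periods to realize $f^4$ as a characteristic polynomial, when $\Q(\lambda)$ is primitive and the discriminant of $f$ is large.

\subsection{Outline of the argument}
The proof has two independent halves. In Section~\ref{sec:gens} we start from a symmetric integer matrix $N$, whose entries may be huge. Under a mild inequality on these entries, we find a perturbation of $-N$ of rank two which is the Floquet matrix of a simple graph. Triple eigenvalues of $-N$ survive as flat bands. The rank one version of this construction is the line graph mechanism \cite{Mi,KFSH}, applied to hypergraphs. The second rank is what removes the restriction on the sign of the eigenvalues.

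In Section~\ref{sec:mat} we produce the matrix. As in \cite{Es,BEG,Ku}, we start from a positive definite form for which multiplication by $\lambda$ is self-adjoint, and as in \cite{Ku} we write it as a sum of squares. We choose the form to have squarefree determinant and large minimum. The deep local-global theorem of Ellenberg and Venkatesh \cite{EV}, in the form given by Schulze-Pillot \cite{SP}, then shows that three extra squares are enough.

\section{Generalities}\label{sec:gen}

We call a $\nu\times\nu$ matrix of Laurent polynomials $A(z)=\sum_{k\in\Z^d}A_kz^k$ \emph{admissible} if all $A_k$ have entries in $\{0,1\}$, $A_{-k}=A_k^\tp$, and $A_0$ has zero diagonal. The admissible matrices are the Floquet matrices of the $\Z^d$-periodic graphs, connected or not. The vertices are the pairs $(i,r)\in\{1,\dots,\nu\}\times\Z^d$, and $(i,r)\sim(j,r+k)$ iff $(A_k)_{ij}=1$. For a periodic \emph{multigraph}, the entries of $A_k$ are arbitrary nonnegative integers and $A_0$ has even diagonal, each loop counting twice.

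The matrix $A(z)$ is Hermitian on the torus $|z_1|=\dots=|z_d|=1$. By Floquet theory, $\lambda$ is a flat band iff $\det(\lambda-A(z))$ vanishes identically \cite[Lem.~2.3, 2.8]{SY}. The \emph{multiplicity} $m(\lambda)$ is the corank of $\lambda-A(z)$ over the field $\C(z)$. Equivalently, it is the dimension of $\ker(\lambda-A(z))$ for generic $z$. We define the \emph{flat polynomial}
\[
P_\Gamma(x)=\prod_\lambda(x-\lambda)^{m(\lambda)}\,.
\]
The first two lemmas hold for multigraphs as well.

\begin{lem}\label{lem:gcd}
Write $\det(x-A(z))=\sum_kc_k(x)z^k$. Then $P_\Gamma$ is the monic greatest common divisor of the $c_k$. It has integer coefficients and divides $\det(x-A(1))$. If $\Gamma$ is connected, then $\deg P_\Gamma\le\nu-1$.
\end{lem}
\begin{proof}
The power $(x-\lambda)^m$ divides all $c_k$ iff it divides $\det(x-A(z))$ for all $z$ in the torus. As $A(z)$ is Hermitian there, this says that all minors of $\lambda-A(z)$ of size $\nu-m+1$ vanish on the torus, that is, $m(\lambda)\ge m$. This proves the first claim. Hence $P_\Gamma\in\Q[x]$ divides the monic integer polynomial $\sum_kc_k=\det(x-A(1))$, and $P_\Gamma\in\Z[x]$ by Gauss's lemma.

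If $\deg P_\Gamma=\nu$, the eigenvalues of $A(z)$ do not depend on $z$, and neither does $\Tr A(z)^j$. But a connected $\Gamma$ has a walk from $(1,0)$ to $(1,k)$ with $k\ne0$. If its length is $j$, then $z^k$ has a positive coefficient in $\Tr A(z)^j$, a contradiction.
\end{proof}

\begin{lem}\label{lem:parity}
If a monic $P\in\Z[x]$ divides the characteristic polynomial of a $\nu\times\nu$ symmetric integer matrix with even diagonal, then $\nu\ge\deg P+\delta(P)$. In particular, this holds if $P$ divides $P_\Gamma$.
\end{lem}
\begin{proof}
We use a classical observation. Modulo $2$ the matrix is alternating, so its principal minors of odd size vanish. Its characteristic polynomial $\chi$ thus reduces to $x^\epsilon h(x)^2$ for some $\epsilon\in\{0,1\}$ and $h\in\F_2[x]$. Each $q_i$ with $e_i$ odd in \eqref{e:delta} must then divide the reduction of $\chi/P$, so $\deg(\chi/P)\ge\delta(P)$. For the last claim, $A(1)$ has even diagonal since $(A_k)_{ii}=(A_{-k})_{ii}$.
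\end{proof}

It will be convenient to work with many variables and to ignore connectedness at first. The next lemma repairs both afterwards, by a Kronecker substitution.

\begin{lem}\label{lem:reduce}
Let $B(y)$ be an admissible $\nu\times\nu$ matrix in $D$ variables. Suppose that the graph on $\{1,\dots,\nu\}$ which joins $i\ne j$ when $B_{ij}\ne0$ is connected. Suppose also that the exponents occurring in $B_{11}$ generate a group of rank at least $d\ge1$. Then there is a connected $\Z^d$-periodic graph with $|V_f|=\nu$ and the same flat polynomial as $B$.
\end{lem}
\begin{proof}
Fix a spanning tree of the graph on $\{1,\dots,\nu\}$, and for each of its edges $ij$ a monomial of $B_{ij}$. Conjugating $B$ by a diagonal matrix of monomials, we may assume that all these monomials equal $1$. This preserves admissibility, the diagonal entries and $\det(x-B)$. The exponents occurring in $B$ now generate a group which we identify with $\Z^\rho$, where $\rho\ge d$.

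Let $S\subset\Z^\rho$ be the finite set consisting of $0$ and the exponents occurring in $B$ or in $\det(x-B)$. For a large integer $h$, the surjective homomorphism $\pi:\Z^\rho\to\Z^d$,
\[
\pi(k)=(k_1+hk_2+\dots+h^{\rho-d}k_{\rho-d+1},\ k_{\rho-d+2},\dots,k_\rho)\,,
\]
is injective on $S$. Replace each $y^k$ by $z^{\pi(k)}$. The resulting matrix $A(z)$ is admissible, and $\det(x-A(z))$ has the same nonzero coefficients $c_k(x)$ as $\det(x-B(y))$. By Lemma~\ref{lem:gcd}, the flat polynomial is unchanged. The new graph is connected, because each cell contains the spanning tree and the exponents of $A$ generate $\Z^d$.
\end{proof}

\section{Generators}\label{sec:gens}

The following generator takes an integer matrix as input instead of a finite graph. The size of the entries has no effect on the size of the cell. It is absorbed by the degrees and the hopping range.

\begin{thm}\label{thm:lift}
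Let $N$ be a symmetric $\nu\times\nu$ matrix of nonnegative integers with $N_{ii}\ge2$ for all $i$. Let $m_\mu$ be the multiplicity of $\mu$ as an eigenvalue of $-N$.
\begin{enumerate}[\rm(i)]
\item Suppose that $N_{ij}\le N_{ii}+N_{jj}-4$ for all $i\ne j$. Then for every $d\ge1$ there is a connected $\Z^d$-periodic graph with $|V_f|=\nu$ and
\[
P_\Gamma(x)=\prod_\mu(x-\mu)^{\max(m_\mu-2,0)}\,.
\]
\item Suppose that $N_{ii}\ge2+\sum_{j\ne i}N_{ij}$ for all $i$. Then there is a connected $\Z$-periodic graph with $|V_f|=\nu$ and
\[
P_\Gamma(x)=\prod_\mu(x-\mu)^{\max(m_\mu-1,0)}\,.
\]
\end{enumerate}
\end{thm}

The hypothesis of (ii) forces $N$ to be positive definite, so it only yields negative flat bands. That of (i) allows $N$ to be indefinite.

\begin{proof}
\emph{Step 1: an admissible matrix.} Consider a finite family of pairs of sets $W_k\subseteq U_k\subseteq\{1,\dots,\nu\}$, indexed by $k\in\cK$. Let $u_k,w_k\in\{0,1\}^\nu$ be the indicator vectors of $U_k,W_k$. Take one variable $y_k$ for each index and set
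\begin{equation}\label{e:B}
B(y)=\sum_{k\ne l}\big(u_ku_l^\tp-w_kw_l^\tp\big)\,y_ky_l^{-1}\,.
\end{equation}
The monomials $y_ky_l^{-1}$ are distinct and nonconstant. Their coefficients are $0/1$ matrices, since $W_k\times W_l\subseteq U_k\times U_l$, and exchanging $k,l$ transposes the coefficient. So $B$ is admissible. Suppose that the family satisfies
\begin{equation}\label{e:N}
\sum_k\big(u_ku_k^\tp-w_kw_k^\tp\big)=N\,.
\end{equation}
Then, with $u(y)=\sum_ky_ku_k$ and $w(y)=\sum_ky_kw_k$,
\begin{equation}\label{e:rank2}
B(y)=-N+u(y)u(y^{-1})^\tp-w(y)w(y^{-1})^\tp\,.
\end{equation}

\emph{Step 2: choice of the family.} Say that $k$ is \emph{plain at $i$} if $(U_k,W_k)=(\{i\},\emptyset)$, and \emph{null at $i$} if $U_k=W_k=\{i\}$. Null indices do not contribute to \eqref{e:N}.

In case (i), we can write $N_{ij}=n_{ij}+n_{ji}$ for $i\ne j$, with integers $0\le n_{ij}\le N_{ii}-2$. For each $i$ and each $1\le a\le N_{ii}$, introduce an index $k=(i,a)$ with
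\[
W_k=\{j\ne i:n_{ij}\ge a\}\,,\qquad U_k=W_k\cup\{i\}\,.
\]
It contributes $e_ie_i^\tp+\sum_{j\in W_k}(e_ie_j^\tp+e_je_i^\tp)$ to \eqref{e:N}. The sum over $a$ is
\[
N_{ii}e_ie_i^\tp+\sum_{j\ne i}n_{ij}(e_ie_j^\tp+e_je_i^\tp)\,,
\]
and summing over $i$ gives $N$. The indices $(i,N_{ii}-1)$ and $(i,N_{ii})$ are plain at $i$. We also add $d+1$ null indices at each $i$.

In case (ii), all $W_k$ are empty. We take $N_{ij}$ indices with $U_k=\{i,j\}$ for each $i<j$, and $N_{ii}-\sum_{j\ne i}N_{ij}\ge2$ plain indices at each $i$. Again \eqref{e:N} holds.

\emph{Step 3: the flat bands of $B$.} Consider case (i). Set $y_k=1$, except for two plain and two null indices at each $i$. The map $(y,y')\mapsto(y+y',y^{-1}+y'^{-1})$ from $(\C\setminus\{0\})^2$ to $\C^2$ takes every value with both coordinates nonzero. The null pair at $i$ thus allows us to give generic values to the $i$-th coordinates of $w(y)$ and $w(y^{-1})$. The plain pair then does the same for $u(y)$ and $u(y^{-1})$, without affecting $w$. Hence
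\[
y\mapsto\big(u(y),u(y^{-1}),w(y),w(y^{-1})\big)
\]
has dense image in $(\C^\nu)^4$.

For a fixed matrix $X$, the maximal rank of $X+uu'^\tp-ww'^\tp$ over $(u,u',w,w')\in(\C^\nu)^4$ is $\min(\nu,\rank X+2)$, and it is attained on an open set. We take $X=-N-\mu$ and use \eqref{e:rank2}. This shows that $B(y)-\mu$ has corank $\max(m_\mu-2,0)$ over $\C(y)$. In case (ii) we have $w=0$, and the same argument with the plain indices alone gives $\max(m_\mu-1,0)$.

\emph{Step 4: connectedness.} If $k$ is plain at $i$ and $l\ne k$ satisfies $j\in U_l$, then $y_ky_l^{-1}$ occurs in $B_{ij}$. So all entries of $B$ are nonzero, and in particular $B_{11}$ has a nonzero exponent. In case (i), letting $l$ run over the null indices at $1$ gives $d+1$ linearly independent exponents in $B_{11}$. We conclude with Lemma~\ref{lem:reduce}.
\end{proof}

\section{Integer matrices with prescribed eigenvalues}\label{sec:mat}

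The goal of this section is the following theorem. Taking for $F$ the minimal polynomial of $\lambda$ gives point (4) of the introduction.

\begin{thm}\label{thm:mat}
Let $F\in\Z[x]$ be monic of degree $r\ge1$ with only real roots, not necessarily distinct, and let $\nu\ge r+3$. There are a symmetric integer matrix $M$ of size $\nu$, an integer $t$ and an $r$-dimensional subspace $E\subset\Q^\nu$ such that:
\begin{enumerate}[\rm(a)]
\item $ME\subseteq E$, and $M|_E$ has characteristic polynomial $F$;
\item $M$ is multiplication by $t$ on $E^\bot$;
\item $E^\bot$ contains an integer vector whose entries are all positive.
\end{enumerate}
If $F$ is squarefree and its reduction modulo $2$ involves only odd powers of $x$, then $M$ can be chosen with even diagonal.
\end{thm}

By a \emph{lattice} we mean a free $\Z$-module $L$ of finite rank with a positive definite, integer-valued symmetric bilinear form. We write $\det L$ for its Gram determinant, $L^\ast$ for its dual, and $\min L=\min_{a\in L\setminus\{0\}}\langle a,a\rangle$. The modules $\Z^\nu$ and $\Z_p^\nu$ carry the standard form. An isometric embedding is \emph{primitive} if its image is a direct summand as a module. We rely on the following result.

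\begin{thm}[\cite{EV}, {\cite[Th.~8]{SP}}]\label{thm:ev}
For each $\nu$ there is a constant $C(\nu)$ with the following property. Let $L$ be a lattice of rank at most $\nu-3$ with $3\nmid\det L$ and $\min L\ge C(\nu)$. If $L\otimes\Z_p$ has a primitive isometric embedding in $\Z_p^\nu$ for every prime $p$, then $L$ embeds isometrically in $\Z^\nu$.
\end{thm}

This is the case of \cite[Th.~8]{SP} where the field is $\Q$, the fixed place is $3$ and the imprimitivity bound is $1$. As stated there, the isotropy hypothesis of that theorem is automatic when both determinants are units at the fixed place. An effective version, without the condition at $3$, is proved in \cite{ELMW}.

We first check the local conditions for the lattices that we will use.

\begin{lem}\label{lem:local}
Let $L$ have rank $r\ge1$ and odd squarefree determinant, and let $\nu\ge r+3$. Then $L\otimes\Z_p$ has a primitive isometric embedding in $\Z_p^\nu$ for every $p$.
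\end{lem}
\begin{proof}
We may assume $\nu=r+3$. Any isometric embedding is primitive, since the square of the index of the image in its saturation divides $\det L$. Let $H$ and $H'$ be the planes with Gram matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

Let $p$ be odd. Then $L\otimes\Z_p\cong\langle\epsilon_1,\dots,\epsilon_{r-1},a\rangle$, with units $\epsilon_i$ and $a\in\Z_p$. As $H$ represents $a$, this embeds in $\langle\epsilon_1,\dots,\epsilon_{r-1}\rangle\perp H\perp\langle1,\epsilon\rangle$ for any unit $\epsilon$. Unimodular $\Z_p$-lattices are classified by rank and determinant \cite[92:1a]{OM}, so for a suitable $\epsilon$ the latter lattice is $\Z_p^{r+3}$.

Let $p=2$, so that $L\otimes\Z_2$ is unimodular. Over $\Q_2$, a nondegenerate quadratic space embeds in every nondegenerate space whose dimension is larger by three \cite[63:21]{OM}. So $\Q_2^{r+3}\cong(L\otimes\Q_2)\perp W$, where $W$ is ternary and its determinant is the square class of a unit $\epsilon$. There are two ternary spaces with this determinant, one isotropic and one anisotropic. They are spanned by $H\perp\langle-\epsilon\rangle$ and $H'\perp\langle3\epsilon\rangle$ respectively. Indeed, the second is anisotropic because $H'$ is anisotropic and its nonzero values have odd valuation.

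Thus $W$ is spanned by an odd unimodular $\Z_2$-lattice $L'$, and $(L\otimes\Z_2)\perp L'$ is an odd unimodular lattice on $\Q_2^{r+3}$. Two odd unimodular $\Z_2$-lattices on the same space are isometric \cite[93:16]{OM}. So this lattice is isometric to $\Z_2^{r+3}$.
\end{proof}

We next construct the lattice, using a twisted trace form.

\begin{lem}\label{lem:lattice}
Let $F$ be as in Theorem~\ref{thm:mat} and let $C>0$. There is a lattice $L$ of rank $r$ with a self-adjoint endomorphism $T$ of characteristic polynomial $F$, such that $\det L$ is squarefree and prime to $6$, and $\min L\ge C$.

If $F$ is squarefree and its reduction modulo $2$ involves only odd powers of $x$, we can also require that $\langle a,Ta\rangle$ is even for all $a\in L$.
\end{lem}
\begin{proof}
The polynomial $F$ is a product of squarefree monic integer polynomials, and we can take orthogonal sums. So it suffices to treat squarefree $F$, provided we can make $\det L$ prime to any given integer.

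Let $R=\Z[x]/(F)$ and let $\xi$ be the class of $x$. Then $R\otimes\Q=\prod_jK_j$ is a product of totally real fields, of degrees $n_j$. Let $\cO=\prod_j\cO_j$ be the product of their rings of integers, and let $\Delta=[\cO:R]$. Define $\ell(a)=\Tr(a/F'(\xi))$ on $R\otimes\Q$. By Lagrange interpolation, $\ell(a)$ is the coefficient of $\xi^{r-1}$ when $a$ is written in the basis $1,\xi,\dots,\xi^{r-1}$. Hence $(a,b)\mapsto\ell(ab)$ is an integral form on $R$ of determinant $\pm1$.

For each $j$, choose $\beta_j\in1+2\Delta\cO_j$ such that $\beta_j/F'(\xi_j)$ is totally positive. This is possible because a translate of a full lattice in $\R^{n_j}$ meets every open orthant. Consider the ray class of $(\beta_j)$ modulo $2\Delta$ and all real places. The prime ideals in this class have positive Dirichlet density \cite[Ch.~VII, Th.~13.2]{Ne}, so infinitely many of them have prime norm. Each of these has a generator $\alpha_j\in1+2\Delta\cO_j$ with the same signs as $\beta_j$. We choose the $\alpha_j$ so that the primes $p_j=|\Nm\alpha_j|$ are distinct and large.

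Put $\alpha=(\alpha_j)_j$. Then $\alpha\in1+2\Delta\cO\subseteq1+2R$. Let $L=R$ with
\[
\langle a,b\rangle=\ell(\alpha ab)=\sum_j\Tr_{K_j/\Q}\Big(\frac{\alpha_j}{F'(\xi_j)}\,a_jb_j\Big)\,,
\]
and let $T$ be multiplication by $\xi$. The form is integral and positive definite, with $\det L=\prod_jp_j$. The map $T$ is self-adjoint with characteristic polynomial $F$. If $a\ne0$, then some $a_j$ is a nonzero algebraic integer, and the inequality of arithmetic and geometric means gives
\[
\langle a,a\rangle\ge n_j\Big(\frac{p_j}{|\Nm F'(\xi_j)|}\Big)^{1/n_j}\,.
\]
This is at least $C$ when the $p_j$ are large enough.

For the last claim, $\langle a,Ta\rangle\equiv\ell(\xi a^2)\pmod2$, since $\alpha\in1+2R$. Over $\F_2$, the polynomial $xa(x)^2$ involves only odd powers of $x$. As the same is true of $F$, the remainder of $xa(x)^2$ modulo $F$ also involves only odd powers. But $r-1$ is even, so $\ell(\xi a^2)$ is even.
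\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
Take $(L,T)$ from Lemma~\ref{lem:lattice} with $C=\max(2,C(\nu))$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:ev}, we may assume $L\subset\Z^\nu$. Let $E=L\otimes\Q$ and let $\Pi$ be the orthogonal projection onto $E$. Note that $\Pi\Z^\nu\subseteq L^\ast$.

Being self-adjoint, $T$ preserves $L^\ast$. The group $L^\ast/L$ has squarefree order $\det L$, so it is cyclic and $T$ acts on it as multiplication by an integer $t$. Since $\det L$ is odd, we can take $t$ even. Thus $(T-t)L^\ast\subseteq L$, and
\[
M=tI+(T-t)\Pi
\]
maps $\Z^\nu$ into itself. It equals $T$ on $E$ and $t$ on $E^\bot$, so it is symmetric and satisfies (a) and (b).

Since $\det L$ is squarefree, $E\cap\Z^\nu=L$. Since $\min L\ge2$, no coordinate vector $e_i$ lies in $E$. So no coordinate vanishes identically on $E^\bot$, and $E^\bot$ contains an integer vector with no zero entry. Changing the signs of some coordinates of $\Z^\nu$ gives (c), and does not affect the diagonal of $M$.

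Finally, suppose that $\langle a,Ta\rangle$ is even on $L$. The vector $a=(\det L)\Pi e_i$ belongs to $L$, and
\[
(\det L)^2(M_{ii}-t)=\langle a,Ta\rangle-t\langle a,a\rangle
\]
is even. Hence $M_{ii}$ is even.
\end{proof}

\section{Prescribing the flat bands}\label{sec:presc}

We now combine the two previous sections. We are free to change $M$ on $E^\bot$, and we use this freedom to meet the hypothesis of Theorem~\ref{thm:lift}(i).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_0\in\Z[x]$ be the product of the distinct monic irreducible factors of $P$, so $\deg P_0=n$. Apply Theorem~\ref{thm:mat} to $F=PP_0^2$, which has degree $r=\deg P+2n\le\nu-3$. Complete the positive vector $\phi=\phi_1$ given by (c) to an orthogonal basis $\phi_1,\dots,\phi_{\nu-r}$ of $E^\bot$ made of integer vectors. For integers $c_j$, let
\[
N=-M+\sum_{j=1}^{\nu-r}c_j\phi_j\phi_j^\tp\,.
\]
The eigenvalues of $-N$ are the roots of $F$ and the numbers $t-c_j\|\phi_j\|^2$. Fix $c_2,\dots,c_{\nu-r}$ so that the corresponding numbers are distinct and are not roots of $F$.

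Now let $c_1\to+\infty$. The number $t-c_1\|\phi\|^2$ is eventually distinct from all other eigenvalues. Moreover,
\begin{gather*}
N_{ij}=c_1\phi(i)\phi(j)+O(1)\,,\\
N_{ii}+N_{jj}-N_{ij}=c_1\big(\phi(i)^2+\phi(j)^2-\phi(i)\phi(j)\big)+O(1)\,,
\end{gather*}
and both tend to $+\infty$ for all $i,j$. So Theorem~\ref{thm:lift}(i) applies for large $c_1$. A root of $P$ of multiplicity $m$ is an eigenvalue of $-N$ of multiplicity $m+2$, and all other eigenvalues are simple. Hence $P_\Gamma=P$.

Taking for $P$ the minimal polynomial $f$ of $\lambda$ gives the upper bound in \eqref{e:main}. The lower bound follows from Lemma~\ref{lem:gcd}, since $f$ divides $P_\Gamma$ whenever $\lambda$ is flat.
\end{proof}

For $P=f^m$, the smallest possible cell therefore has between $mn+1$ and $mn+2n+3$ vertices, so the dependence on the multiplicity is sharp. For $m=1$, the next result shows that the slope $3$ in \eqref{e:main} cannot be replaced by anything below $2$. It also shows that the slope $2$ is reached after a shift.

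\begin{thm}\label{thm:sharp}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item Let $\lambda$ be a totally real algebraic integer of degree $n$. Then $\nu(\lambda-s)\le2n+3$ for all sufficiently large integers $s$. If the minimal polynomial of $\lambda$ is irreducible modulo $2$, then $\nu(\lambda-s)\ge2n$ for all $s\in\Z$.
\item Infinitely many $\lambda$ of degree $n$ satisfy $\nu(\lambda)=2n$.
\end{enumerate}
\end{thm}
For $n=1$ the same statements follow from Proposition~\ref{prp:small} and \eqref{e:main}.
\begin{proof}
Let $f$ be the minimal polynomial of $\lambda$. Apply Theorem~\ref{thm:mat} with $F=f^2$ and $\nu=2n+3$, and let $\phi\in E^\bot$ be the positive integer vector. Fix an integer $c$ such that $c\phi\phi^\tp-M$ has nonnegative entries. For large $s$, the matrix $N=sI+c\phi\phi^\tp-M$ satisfies the hypothesis of Theorem~\ref{thm:lift}(ii), and $\lambda-s$ is an eigenvalue of $-N$ of multiplicity at least $2$. This gives the upper bound. If $f$ is irreducible modulo $2$, then so is $f(x+s)$. Thus $\delta(f(x+s))=n$, and Lemma~\ref{lem:parity} gives the lower bound.

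For (ii), write $\F_{2^n}=\F_2(\theta)$. The trace form of $\F_{2^n}$ over $\F_2$ has an orthonormal basis \cite{SL}, and in this basis multiplication by $\theta$ has a symmetric matrix. Lift it to a symmetric $0/1$ integer matrix $M_0$. The characteristic polynomial of $M_0$ is irreducible modulo $2$, hence irreducible over $\Q$. Let $\mu$ be one of its roots. For $s\ge n+1$, Theorem~\ref{thm:lift}(ii) applies to $N=(M_0+sI)\oplus(M_0+sI)$ and shows that $-\mu-s\in\cF_{2n}$. By (i), applied to $-\mu$, no smaller cell is possible.
\end{proof}

\section{Multiple edges}\label{sec:multi}

Periodic graphs are often allowed to have loops and multiple edges. Let $\nu_\ast(\lambda)$ be the smallest size of a cell in a connected periodic multigraph having the flat band $\lambda$. Here we no longer need Theorem~\ref{thm:lift}, and parity turns out to be essentially the only obstruction besides the degree.

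\begin{thm}\label{thm:multi}
Let $\lambda$ be a totally real algebraic integer of degree $n$ with minimal polynomial $f$. Then
\[
n+\delta(f)\le\nu_\ast(\lambda)\le n+\delta(f)+4\,.
\]
The upper bound can be achieved for every $d\ge1$.
\end{thm}
If $\lambda$ is an eigenvalue of a finite graph $G$, then $n+\delta(f)\le|G|$ by Lemma~\ref{lem:parity}. So for multigraphs, the bound $2|G|$ of \cite{SY} can be replaced by $|G|+4$.
\begin{proof}
The lower bound is Lemma~\ref{lem:parity}. For the upper bound, factor $f\equiv x^a\prod_iq_i^{e_i}\pmod2$ as in \eqref{e:delta}. Let $\bar g\in\F_2[x]$ be the product of the $q_i$ with $e_i$ odd, multiplied by $x$ if $a$ is even. Then $e:=\deg\bar g\le\delta(f)+1$. The product $f\bar g$ is $x$ times a square in $\F_2[x]$, so it involves only odd powers of $x$.

We lift $\bar g$ to a monic $g\in\Z[x]$ with simple real roots, none of which is a root of $f$. If $e=0$, take $g=1$. Otherwise, let $g_0\in\Z[x]$ be a lift of $\bar g-x^e$ of degree less than $e$, and put
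\[
g(x)=\prod_{j=1}^e(x-2jh)+g_0(x)
\]
for a large integer $h$. At the points $h,3h,\dots,(2e+1)h$, the product has alternating signs and absolute value at least $h^e$, while $g_0=O(h^{e-1})$. So $g$ has $e$ simple real roots, all larger than $h$, as required.

Apply Theorem~\ref{thm:mat} to the squarefree polynomial $F=fg$, with $\nu=n+e+3\le n+\delta(f)+4$. We obtain $M$ with even diagonal and a positive integer vector $\phi\in E^\bot$. Choose an integer $c$ such that $M+2c\phi\phi^\tp$ has positive entries. Then
\[
A(z)=M+\Big(2c+\sum_{j=1}^d(z_j+z_j^{-1})\Big)\phi\phi^\tp
\]
is the Floquet matrix of a $\Z^d$-periodic multigraph. It is connected, since each cell is connected and is joined to its nearest neighbors. On $E\otimes\C$ we have $A(z)=M$, so $\lambda$ is a flat band.
\end{proof}

\section{Case of two and three vertices}\label{sec:small}

For integers, \eqref{e:main} gives $\nu(\lambda)\le6$. We can do better by explicit constructions. Recall that $\cF_2\subseteq\Z$, by \cite[Lem.~5.1]{SY} or Lemma~\ref{lem:gcd}.

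\begin{prp}\label{prp:small}
Every nonpositive integer belongs to $\cF_2$, and every integer belongs to $\cF_3$.
\end{prp}
\begin{proof}
The values $0$ and $-1$ occur for $\nu=2$ and $\nu=3$ by \cite[Prp.~4.4, Ex.~4.8]{SY}. For $m\ge2$, Theorem~\ref{thm:lift}(ii) with $N=mI_\nu$ gives $-m\in\cF_\nu$ for all $\nu\ge2$.

For the positive integers we pass to a kind of complement. Let $m\ge1$ and $\nu=3$. Let $B$ be the matrix \eqref{e:B} built from $m+1$ plain indices at each $i$, so that
\[
B(y)=u(y)u(y^{-1})^\tp-(m+1)I\,.
\]
Let $J$ be the $3\times3$ all-one matrix, put $\kappa(y)=1+\sum_{k\ne l}y_ky_l^{-1}$, and define
\[
B'(y)=\kappa(y)J-I-B(y)\,.
\]
The constant term of $B'$ is $J-I$. If $k\ne l$ are plain at $i$ and $j$ respectively, the coefficient of $y_ky_l^{-1}$ is $J-e_ie_j^\tp$. So $B'$ is admissible, and it satisfies the hypotheses of Lemma~\ref{lem:reduce} with $d=1$. Finally,
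\[
B'(y)-mI=\kappa(y)J-u(y)u(y^{-1})^\tp
\]
has rank at most $2$. Hence $m\in\cF_3$.
\end{proof}

\begin{exa}
Let $a(z)=1+z+z^3$, $b(z)=1+z^4+z^9$, and
\[
A(z)=\begin{pmatrix}a(z)a(z^{-1})-3&a(z)b(z^{-1})\\ b(z)a(z^{-1})&b(z)b(z^{-1})-3\end{pmatrix}.
\]
The sets of exponents of the entries are
\begin{gather*}
I_{11}=\{\pm1,\pm2,\pm3\}\,,\qquad I_{22}=\{\pm4,\pm5,\pm9\}\,,\\
I_{12}=\{-9,-8,-6,-4,-3,-1,0,1,3\}\,,
\end{gather*}
and each exponent occurs with coefficient $1$. The graph is connected, as $1\in I_{11}$ and $0\in I_{12}$. Since $A(z)+3I$ has rank one, $-3$ is a flat band with two vertices per cell. Up to the choice of the cell, the example with $\lambda=-2$ in \cite[\S5.2]{SY} has the same form, with $a=1+z^3$, $b=1+z$, and $3$ replaced by $2$.
\end{exa}

Thus $\nu(\lambda)=2$ for all integers $\lambda\le0$, and $\nu(\lambda)\in\{2,3\}$ for all integers $\lambda>0$. Deciding between these two values is the second part of Problem~2.

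\end{document}
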